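\documentclass[12pt]{amsart}
\title[$\mathbf{R}^2$-irreducible covering spaces]
{$\mathbf{R}^2$-irreducible universal covering spaces from linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 57M10; Secondary: 57N10, 57M60}
\keywords{open 3-manifold, $\mathbf{R}^2$-irreducible, universal covering
space, Whitehead manifold, linking number, geometric index}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\RR}{\ensuremath{\mathbf{R}^2}}
\newcommand{\RRR}{\ensuremath{\mathbf{R}^3}}
\newcommand{\PP}{\ensuremath{\mathbf{P}^2}}
\newcommand{\bd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\begin{abstract}
Myers determined the finitely generated groups which occur as the
fundamental group of a \PP-irreducible open 3-manifold whose universal
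covering space is \RR-irreducible and is not \RRR. They are the free
products of infinite cyclic groups and infinite closed surface groups, and
each occurs with uncountably many different covering spaces. This paper
gives a short proof. One explicit knot serves to build the examples for all
of these groups, and the linking numbers of its lifts both exclude
non-trivial planes and tell the examples apart.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, \PP-irreducible, open 3-manifold whose fundamental
group is finitely generated. Its universal covering space can be a
\textbf{Whitehead manifold}, that is, an irreducible, contractible, open
3-manifold other than \RRR\ \cite{Wh}. One gets cheap examples by splicing a
Whitehead manifold into a given $M$ along a plane, and it is natural to ask
what is left when this is forbidden. A plane $\Pi$ in an open 3-manifold $W$
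is \textbf{proper} if it is a closed subset. It is \textbf{trivial} if the
closure of some component of $W-\Pi$ is a \textbf{halfspace}, a copy of
$\RR\times[0,\infty)$ bounded by $\Pi$. One calls $W$
\textbf{\RR-irreducible} if it is irreducible and all its proper planes are
trivial. By a \textbf{surface group} we mean the fundamental group of a
closed, connected surface, orientable or not, other than $S^2$ and \PP.
The question was answered by Myers \cite{My}.

\begin{thm}
Suppose that a connected, \PP-irreducible, open 3-manifold $M$ has finitely
generated fundamental group, and that its universal covering space is
\RR-irreducible and not homeomorphic to \RRR. Then $\pi_1(M)$ is a free
product of infinite cyclic groups and surface groups.
\end{thm}

\begin{thm}
For every free product $G$ of finitely many infinite cyclic groups and
surface groups there are uncountably many \PP-irreducible open 3-manifolds
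with fundamental group $G$ whose universal covering spaces are pairwise
non-homeomorphic \RR-irreducible Whitehead manifolds.
\end{thm}

We prove both theorems here. Nearly all the difficulty is in Theorem 2.

The first example, with $G$ infinite cyclic, is due to Scott and Tucker
\cite{ST}; it needs a correction, for which see the introduction of
\cite{My endcov}. They also gave a criterion for \RR-irreducibility in terms
of nested compact submanifolds. To apply it one must control the disks and
annuli between consecutive submanifolds, and do so for arbitrarily large
finite pieces of the covering space. Myers \cite{My} achieves this with his
existence theorems for excellent 1-manifolds and poly-excellent tangles
\cite{My excel, My attach} and repeated use of a gluing lemma. He makes
separate constructions for cyclic groups, surface groups, and free products.
He then inserts knot exteriors and classifies incompressible tori to get
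uncountably many examples. His later constructions for infinite cyclic $G$
\cite{My endcov, My complex} also glue together anannular pieces. We know of
no other proof for general $G$.

Our proof uses none of this machinery. Its main point is Lemma 3.2: if one
handlebody is null-homotopic in another, and its lifts to the universal
covering space of the larger one link each other sufficiently, then the
unwanted disks and annuli are excluded by homology alone. Linking numbers do
not change when other curves are erased. So a single calculation covers all
the finite pieces, and nothing like poly-excellence is needed. The same
calculation yields an invariant which distinguishes the examples.

Several ideas are borrowed. The plan of repeatedly re-embedding a solid torus
attached to a compact core, and of studying finite pieces of the covering
space, comes from \cite{ST, My}. Lemma 3.1 and the counting argument in
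Lemma 3.4 are versions of Lemmas 4.1 and 4.2 of \cite{ST}; we include proofs.
That only annuli running between the two boundary components matter was
noted in \cite{My endcov, My complex}. Linking of lifts is the classical way
to show that Whitehead's curve meets every meridian disk of its solid torus,
and condition (L2) below resembles Whitehead's cut vertex condition
\cite{Wh2}. Prescribing such linking numbers by clasps is familiar from the
realization of Alexander polynomials \cite{Le}. Distinguishing open
3-manifolds by the primes dividing geometric indices is due to McMillan
\cite{Mc}. Our proof of Theorem 1 is that of \cite{My}, except that Lemma 2.1
replaces an appeal to the \RR-irreducibility of a halfspace.

Section 2 contains the proof of Theorem 1. Section 3 gives the linking
criterion for \RR-irreducibility, section 4 constructs the examples, and
section 5 distinguishes them from \RRR\ and from each other. We work in the
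PL category and use the standard facts in \cite{He} freely. Handlebodies are
orientable and have positive genus. A circle on a surface is
\textbf{essential} if it bounds no disk there. Homology has integer
coefficients.

\section{The proof of Theorem 1}

Here and in section 4 we use Waldhausen's theorem \cite[Theorem 8.1]{Wa}:
the universal covering space of a compact, connected, \PP-irreducible
3-manifold with non-empty boundary is a closed 3-ball minus a closed subset
of its boundary. (In the non-orientable case one applies it to the orientable
double cover.)

\begin{lem}
Let $H$ be a halfspace which is a closed subset of an open 3-manifold $W$.
If $W-\inte H$ lies in an open set $O$ homeomorphic to \RRR, then $W$ is
homeomorphic to \RRR.
\end{lem}

\begin{proof}
Any compact subset of $W$ can be moved into $O$ by a homeomorphism which is
the identity outside $H$ and squeezes the $[0,\infty)$ factor of $H$
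towards $0$. So every compact subset lies in an open 3-cell, and $W$ is a
monotone union of open 3-cells. Such a union is an open 3-cell \cite{Br}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The universal covering space $W$ is contractible by the sphere theorem, so
$\pi_1(M)$ is torsion free. If the conclusion fails, then by Grushko's theorem
$\pi_1(M)$ has a non-trivial, finitely generated, indecomposable free factor
$G$ which is neither cyclic nor a surface group. The manifold $W/G$ is
\PP-irreducible. By Scott's core theorem \cite{Sc} it contains a compact,
connected 3-manifold $Q$ whose inclusion induces an isomorphism on $\pi_1$.
Fill in any boundary spheres of $Q$ with balls. Since $G$ is indecomposable
and not cyclic, $\bd Q$ is incompressible; it follows that $Q$ is
\PP-irreducible. The pre-image $\wt Q$ of $Q$ in $W$ is the universal
covering space of $Q$, and its boundary components are proper planes. Each
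such plane $\Pi$ has a closed side $I_\Pi$ containing $\wt Q$ and an opposite
closed side $O_\Pi$. The $O_\Pi$ are pairwise disjoint.

If every $O_\Pi$ is a halfspace, then $W$ is $\wt Q$ with an open collar
attached, so $W\cong\inte\wt Q\cong\RRR$ by Waldhausen's theorem. Otherwise
some $I_\Pi$ is a halfspace. As $G$ is not a surface group, $g\Pi\neq\Pi$ for
some $g\in G$. Then $O_\Pi$ lies in $W-O_{g\Pi}=\inte gI_\Pi\cong\RRR$, and
Lemma 2.1 gives $W\cong\RRR$. Both cases contradict the hypothesis.
\end{proof}

\section{Well linked handlebodies and \RR-irreducibility}

\begin{lem}
Let $\Pi$ be a proper plane in an irreducible, contractible, open 3-manifold
$W$. Suppose that every compact subset of $W$ is missed by some proper plane
which agrees with $\Pi$ outside a compact set. Then $\Pi$ is trivial.
\end{lem}

\begin{proof}
Let $W_1$ and $W_2$ be the closed sides of $\Pi$. Any compact set can be
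enlarged to a compact, connected polyhedron $K$ which meets $\Pi$ in a disk.
By hypothesis the core of the open annulus $\Pi-K$ is null-homotopic in
$W-K$. The loop theorem gives a disk $\Delta$ in $W-K$ such that
$\Delta\cap\Pi=\bd\Delta$ is a core of this annulus. Say $\Delta\subset W_i$.
Together with the disk in $\Pi$ bounded by $\bd\Delta$ it forms a sphere,
which bounds a ball $B\subset W_i$. Every component of $K\cap W_i$ meets
$K\cap\Pi$ and misses $\Delta$, so $K\cap W_i\subset B-\Delta$.

Let $K$ run through an exhaustion of $W$. Some value of $i$ occurs infinitely
often. This $W_i$ is a union of balls, each meeting $\Pi$ in a disk and lying
in the interior of the next relative to $W_i$. By Alexander's theorem the
regions between them are products, so $W_i$ is a halfspace.
\end{proof}

Let $C$ and $C'\subset\inte C$ be handlebodies, with $C'$ null-homotopic in
$C$. The pre-image of $C'$ in the universal covering space $\wh C$ of $C$ is a
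disjoint union of copies of $C'$, which we call \textbf{lifts}. Since $\wh C$
is contractible, disjoint 1-cycles in it have a linking number. A cycle in
$\bd\wh C$ has linking number zero with every cycle in $\inte\wh C$, because
the latter bounds in $\inte\wh C$. Two distinct lifts are \textbf{linked} if
they contain cycles with non-zero linking number. We say that $C'$ is
\textbf{well linked} in $C$ if some lift $J$ has the following properties.
\begin{enumerate}
\item[(L1)] Each non-zero class in $H_1(J)$ has non-zero linking number with
a cycle in some other lift.
\item[(L2)] Any two lifts other than $J$ are joined by a chain of
successively linked lifts which does not include $J$.
\item[(L3)] No two lifts linked to $J$ are linked to each other.
\end{enumerate}

\begin{lem}
Let $C'$ be well linked in $C$. Let $A$ be a properly embedded annulus in
$C-\inte C'$ with boundary circles $c\subset\bd C$ and $c'\subset\bd C'$. If
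$c$ is null-homotopic in $C$, then neither $c$ nor $c'$ is essential.
\end{lem}

\begin{proof}
Put $E=\wh C-\inte J$. By Alexander duality a cycle in $E$ which has linking
number zero with all cycles in $\inte J$ bounds in $E$. By Mayer--Vietoris the
map $H_1(\bd J)\to H_1(J)\oplus H_1(E)$ is injective. Combining these facts
with (L1) gives the following.
\begin{enumerate}
\item[$(*)$] A cycle in $\bd J$ which has linking number zero with every cycle
in the interior of every lift, $J$ included, bounds in $\bd J$.
\end{enumerate}

Since $c$ is null-homotopic we can lift $A$ to $\wh C$ so that
$c'\subset\bd J$; we keep the same notation. The annulus misses the interiors
of all the lifts, and $c\subset\bd\wh C$. So $(*)$ applies to $c'$, which
therefore splits $\bd J$ into two surfaces $F_1$ and $F_2$. The properly
embedded surface $F_1\cup A$ separates the simply connected manifold $\wh C$.
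Hence $A$ splits $E$ into two pieces $E_1\supset F_1$ and $E_2\supset F_2$.

We claim that the lifts other than $J$ all lie in the same piece. If not,
(L2) gives linked lifts $J_1\subset E_1$ and $J_2\subset E_2$. By (L3) one of
them, say $J_1$, is not linked to $J$. Then every cycle $z_1$ in $J_1$ bounds
in $E$. By Mayer--Vietoris for $E=E_1\cup_A E_2$, it is homologous in $E_1$ to
a multiple of $c$. A cycle $z_2$ in $J_2$ misses $E_1$ and has $\lk(c,z_2)=0$,
so $\lk(z_1,z_2)=0$. This contradiction proves the claim.

We may thus assume that $E_1$ contains no lift. Give $\wh C$ a path metric
lifted from $C$. Every point is within a fixed distance of some lift, so
every point of $E_1$ is within that distance of $F_1\cup A$. Thus $E_1$ is
compact. As $\bd\wh C$ is a connected, non-compact, planar surface, its
compact subsurface $E_1\cap\bd\wh C$, bounded by $c$, is a disk. So $c$ is
not essential, and $\bd E_1$ is $F_1$ capped off by a disk. If $F_1$ had
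positive genus, then by duality some non-zero class in
$H_1(\bd E_1)=H_1(F_1)$ would die in $E_1$. This class is non-zero in
$H_1(\bd J)$, and $E_1$ misses the interiors of all the lifts, contrary to
$(*)$. So $F_1$ is a disk and $c'$ is not essential.
\end{proof}

\begin{lem}
If $C'$ is well linked in $C$, then $\bd C$ and $\bd C'$ are incompressible
in $C-\inte C'$.
\end{lem}

\begin{proof}
Join a compressing disk for either surface to the other surface by a thin
tube. The result is an annulus as in Lemma 3.2 with an essential boundary
circle.
\end{proof}

A sequence $C_1,C_2,\dots$ of handlebodies in an open 3-manifold $W$ is a
\textbf{tower} if
\begin{enumerate}
\item[(T1)] each $C_n$ is well linked in $C_{n+1}$, and
\item[(T2)] for each compact $K\subset W$ and all large $m$ there is an
embedding of $K\cup C_{m-1}$ in $\inte C_m$ which is the identity on
$C_{m-1}$.
\end{enumerate}
The union of the $C_n$ need not be $W$.

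\begin{lem}
Let $W$ be an irreducible, contractible, open 3-manifold. If each compact
subset of $W$ lies in the first term of some tower, then $W$ is
\RR-irreducible.
\end{lem}

\begin{proof}
Let $\{C_n\}$ be a tower. First note that $\bd C_n$ is incompressible in
$W-\inte C_n$. Indeed, by (T2) a compressing disk would give one in some
$C_m-\inte C_n$. By Lemma 3.3 we could surger it off the intermediate
surfaces $\bd C_j$, using innermost circles. It would then lie in
$C_{n+1}-\inte C_n$, against Lemma 3.3.

Let $\Pi$ be a proper plane. By Lemma 3.1 it is enough to make $\Pi$ miss
$C_1$ by changing it within a compact set. Make $\Pi$ transverse to
$\bd C_1$, let $k$ be the number of circles in $\Pi\cap\bd C_1$, and choose
$m$ with $2^{m-1}>k$. Make $\Pi$ transverse to $\bd C_2,\dots,\bd C_m$ as
well. Suppose some circle of $\Pi\cap\bd C_n$, $n\leq m$, bounds a disk in
$\bd C_n$. Take an innermost such disk, substitute it for the disk in $\Pi$
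with the same boundary, and push it off $\bd C_n$. This removes at least one
circle and creates none. So we may assume that for all $n\leq m$ every circle
of $\Pi\cap\bd C_n$ is essential in $\bd C_n$. There are still at most $k$
circles on $\bd C_1$.

Call a component of $\Pi\cap C_n$ which is a disk an \textbf{$n$-disk}. By
the first paragraph, a circle which is innermost on $\Pi$ among those of
$\Pi\cap\bd C_n$ bounds an $n$-disk. For $n<m$ every $(n+1)$-disk $\Delta$
contains at least two $n$-disks. For $\Delta$ meets $\bd C_n$ by Lemma 3.3,
and if it contained only one $n$-disk, then the circles of
$\Delta\cap\bd C_n$ would be concentric. The annulus between the outermost
one and $\bd\Delta$ would then contradict Lemma 3.2.

If $\Pi$ met $\bd C_m$, it would contain an $m$-disk and hence at least
$2^{m-1}>k$ distinct $1$-disks, which is impossible. So $\Pi$ misses
$\bd C_m$. Being connected, closed, and non-compact, it misses
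$C_m\supset C_1$.
\end{proof}

\section{The construction}

Let $G$ be as in Theorem 2, and let $\Gamma\subset G-\{1\}$ be a finite
generating set. Take a solid torus for each cyclic factor of $G$ and a
product $F\times[0,1]$ for each factor $\pi_1(F)$. Let $N$ be their boundary
connected sum, formed using only the sides $F\times\{1\}$ of the products.
(If $G$ is trivial, $N$ is a ball.) Then $\pi_1(N)=G$, and $\bd N$ has a
component $\Sigma$ such that $\pi_1(\Sigma)\to G$ is onto. Attach a solid
torus $T$ to $N$ along a disk $\delta\subset\Sigma$ to get $X$. This manifold
is \PP-irreducible and aspherical, and $\pi_1(X)=G*\langle t\rangle$, where
$t$ goes once around $T$. Let $N'$ be $N$ minus an open collar of $\bd N$.
Let $Z=\Sigma\times[0,1]$ be the closure of the part of the collar along
$\Sigma$, and let $b$ be the ball $\delta\times[0,1]\subset Z$. We keep the
base point in $b$. Let $D$ be a meridian disk of $T$ which misses $\delta$.

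Given an odd integer $q\geq3$, we define a knot $\ell$ in the interior of
$Z\cup T$. Embed a long narrow rectangle $\beta$ in the interior of the solid
torus $b\cup T$ so that it starts in $b$ and winds $q$ times around in the
direction of $t$, crossing $D$ once and returning to $b$ on each turn. Then
$D$ cuts $\beta$ into consecutive pieces $\beta_0,\dots,\beta_q$, each of
which meets $b$. Consider the triples
\[ (i,s,j)=(1,1,0),\quad (q,1,0),\quad (2,s,1)\ \text{ for } s\in\Gamma. \]
For each of them choose an arc in $\inte Z$ which runs from
$\bd\beta\cap\beta_i\cap b$ to $\bd\beta\cap\beta_j\cap b$ and represents the
element $s$ of $G$. Take the arcs to be disjoint and to meet $\bd\beta$ only
in their endpoints. Along each arc push a thin finger of $\bd\beta$, and pass
its tip through the strand of $\bd\beta$ at the far end to form a clasp. The
resulting knot is $\ell$. It is null-homotopic in $X$ and meets $D$ in $2q$
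points.

Let $\wh X$ be the universal covering space of $X$, and let $\wh b$ be the
lift of $b$ at the base point. Let $\wh\beta$ be the lift of $\beta$ which
starts in $\wh b$, and let $\wh\ell$ be the corresponding lift of $\ell$. Put
\[ R=\{t,\ t^q\}\cup\{t^2st^{-1}: s\in\Gamma\}. \]

\begin{lem}
For distinct $x,y\in G*\langle t\rangle$ the number
$\lk(x\wh\ell,y\wh\ell)$ is $\pm1$ if $x^{-1}y\in R\cup R^{-1}$ and is $0$
otherwise.
\end{lem}

\begin{proof}
The lifts of $\beta$ are disjoint disks, so the linking numbers are zero
before the fingers are pushed. The finger of $x\,\bd\wh\beta$ with label
$(i,s,j)$ starts in $xt^i\wh b$ and ends in $xt^is\wh b$. There it crosses
$y\,\bd\wh\beta$, where $yt^j=xt^is$, and changes the linking number of these
two curves by $\pm1$. The elements $x^{-1}y=t^ist^{-j}$ list $R$ without
repetition. Their exponent sums in $t$ are positive, so
$R\cap R^{-1}=\emptyset$. Thus no pair of curves crosses more than once.
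\end{proof}

Join $N'$ to the part of $\ell$ on $\beta_0$ by an arc in $b$. A thin regular
neighborhood of the union of this arc and $\ell$ in $X-\inte N'$ is a solid
torus $T'$ with core $\ell$ which meets $N'$ in a disk. Let
$f_q:X\to\inte X$ be an embedding which shrinks $N$ onto $N'$ along the
collar and takes $T$ onto $T'$. On $G*\langle t\rangle$ it fixes $G$ and
kills $t$.

Now let $P=\{q_1<q_2<\cdots\}$ be an infinite set of odd primes. Take copies
$X_n=N_n\cup T_n$ of $X$, embed $X_n$ in $X_{n+1}$ by $f_{q_n}$, and let
$M=M[P]$ be the union. It is an open 3-manifold with $\pi_1(M)\cong G$. It is
\PP-irreducible and aspherical because the $X_n$ are. So its universal
covering space $W=W[P]$ is contractible.

The pre-image of $X_n$ in $W$ consists of the universal covering space
$\wt N_n$ of $N_n$ and solid tori $T_{n,g}=gT_{n,1}$, $g\in G$, attached to it
along disks. The core $\ell_{n,g}$ of $T_{n,g}$ is a lift of the knot
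$\ell\subset X_{n+1}$. Since $\beta$ lies in $b\cup T$ and all the fingers
lie in $N$, this lift enters only one of the solid tori at level $n+1$. That
is,
\begin{equation}
\wt N_n\cup T_{n,g}\subset\inte(\wt N_{n+1}\cup T_{n+1,g}).\tag{$\dagger$}
\end{equation}

Let $S\subset G$ be finite and non-empty. By Waldhausen's theorem
$\wt N_n\cup\bigcup_{g\in S}T_{n,g}$ is a handlebody $H_n(S)$ minus a closed
subset of its boundary. Its interior $U_n(S)=\inte H_n(S)$ is an open subset
of $W$, and $U_n(S)\subset U_{n+1}(S)$ by $(\dagger)$. Call $S$
\textbf{connected} if it spans a connected subgraph of the Cayley graph of
$G$, whose edges join $g$ to $gs$ for $s\in\Gamma$. Every compact subset of
$W$ lies in some $U_n(S)$ with $S$ connected. In particular $W$ is
irreducible.

Fix a connected $S$, an index $n_0$, and a compact subset of $U_{n_0}(S)$.
For $n\geq n_0$ define $C_n\subset U_n(S)$ inductively by deleting an open
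collar of the boundary from $H_n(S)$. Take the collar so thin that
$\inte C_n$ contains the $\ell_{n,g}$ for $g\in S$, the given compact set,
and, when $n>n_0$, the handlebody $C_{n-1}$.

\begin{lem}
$\{C_n\}_{n\geq n_0}$ is a tower. Consequently $W$ is \RR-irreducible.
\end{lem}

\begin{proof}
We begin with (T1). Identify $X_{n+1}$ with $X$ and write $q=q_n$. The
pre-image of $X$ in $W$ has fundamental group free on the elements
$t_g=gtg^{-1}$, $g\in G$. The group $\pi_1(C_{n+1})$ is the subgroup $\Phi$
generated by the $t_g$ with $g\in S$. So we may regard the universal covering
space of $C_{n+1}$ as a subset of $\wh X$, and Lemma 4.1 gives the linking
numbers in it. Since $\ell$ is null-homotopic, $C_n$ is null-homotopic in
$C_{n+1}$. It has a lift $J$ for which the curves $g\wh\ell$, $g\in S$, form a
basis of $H_1(J)$. The lifts are the $xJ$ with $x\in\Phi$. By Lemma 4.1,
distinct lifts $xJ$ and $yJ$ are linked exactly when
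\[ x^{-1}y\in g\,(R\cup R^{-1})\,h^{-1}\quad\text{for some } g,h\in S. \]

(L1) Let $g,h\in S$. The curve $t_gg\wh\ell=gt\wh\ell$ lies in $t_gJ$. It has
non-zero linking number with $h\wh\ell$ exactly when
$h^{-1}gt\in R\cup R^{-1}$. Every element of $R\cup R^{-1}$ begins with a
power of $t$, so this happens exactly when $h=g$. Thus these curves detect
all the coefficients of a class in $H_1(J)$.

(L2) The lift $xJ$ is linked to $xt_gJ$ and $xt_g^qJ$ for $g\in S$, and to
$xt_g^2t_{gs}^{-1}J$ when $s\in\Gamma$ and $g,gs\in S$. Write the non-trivial
elements of $\Phi$ as reduced words in the $t_g^{\pm1}$. Links of the first
kind connect all words with a given initial letter without passing through
$1$. A link of the second kind joins $t_g^{-1}$ to $t_g^{q-1}$, and one of
the third kind joins $t_g^{-2}$ to $t_{gs}^{-1}$. Since $S$ is connected,
these links connect all of $\Phi-\{1\}$.

(L3) Every element of $R$ has odd exponent sum in $t$. If $xJ$ and $yJ$ are
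both linked to $J$, then $x^{-1}y$ has even exponent sum, so they are not
linked to each other.

For (T2), let $K\subset W$ be compact. For all large $m$ we have
$K\cup C_{m-1}\subset U_m(S')$ for some finite $S'\supset S$. The handlebody
$H_m(S')$ is $H_m(S)$ with solid tori attached along disks. Embed each of
these solid tori in a ball attached along the same disk. The union of
$H_m(S)$ and these balls is just $C_m$ with a collar and some boundary balls
added. It is therefore homeomorphic to $C_m$ by a map which is the identity
on $C_{m-1}$. This gives the required embedding.

Any compact subset of $W$ can be put in the first term of such a tower, so
Lemma 3.4 applies.
\end{proof}

\section{Uncountably many examples}

The \textbf{geometric index} $\iota(\kappa,V)$ of a knot $\kappa$ in the
interior of a solid torus $V$ is the least number of points in which a
transverse meridian disk of $V$ meets $\kappa$. The index of a solid torus in
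$\inte V$ is that of its core. Schubert \cite[\S9, Satz 3]{Sch} proved that
\[ \iota(\kappa,V')=\iota(\kappa,V)\,\iota(V,V') \]
whenever $V$ and $V'$ are solid tori with $\kappa\subset\inte V$ and
$V\subset\inte V'$ (see also \cite[\S2]{GRW}).

Consider the tower of section 4 with $S=\{1\}$ and $n_0=1$. Each $C_n$ is a
solid torus with core $\ell_{n,1}$.

\begin{lem}
$\iota(C_n,C_{n+1})=2q_n$.
\end{lem}

\begin{proof}
Write $q=q_n$. The disk $D$ shows that the index is at most $2q$. Now take any
meridian disk of $C_{n+1}$ transverse to $\ell_{n,1}$, and let $D_i=t^iD_0$ be
its lifts to the universal covering space. The curve $\wh\ell$ meets some
number $r$ of consecutive $D_i$, each at least twice, so the disk meets
$\ell_{n,1}$ at least $2r$ times. If $r<q$, then $\wh\ell$ lies strictly
between $D_a$ and $D_{a+q}$ for some $a$. Then the disk $D_{a+q}$ separates
$\wh\ell$ from $t^q\wh\ell$, whereas these curves have linking number $\pm1$
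by Lemma 4.1. So $r\geq q$.
\end{proof}

For a knot $\kappa$ in an open 3-manifold $W$, let $\mathcal P(W,\kappa)$ be
the set of odd primes which divide $\iota(\kappa,V)$ for some solid torus
$V\subset W$ having $\kappa$ in its interior.

\begin{lem}
Let $\kappa$ be the core of $C_1$. Then $\mathcal P(W[P],\kappa)=P$, and
$\kappa$ lies in no ball in $W[P]$.
\end{lem}

\begin{proof}
By Lemma 5.1 and Schubert's formula,
$\iota(\kappa,C_m)=2^{m-1}q_1\cdots q_{m-1}$. Hence
$P\subset\mathcal P(W[P],\kappa)$. Conversely, let $V$ be any solid torus with
$\kappa\subset\inte V$. By (T2) it embeds in some $\inte C_m$ by a map which
fixes $\kappa$. So $\iota(\kappa,V)$ divides $\iota(\kappa,C_m)$, and its odd
prime divisors lie in $P$. In the same way a ball containing $\kappa$ would
embed in some $\inte C_m$, forcing $\iota(\kappa,C_m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By section 4, each $M[P]$ is a \PP-irreducible open 3-manifold with
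fundamental group $G$, and $W[P]$ is contractible and \RR-irreducible. By
Lemma 5.2 it is not homeomorphic to \RRR, so it is a Whitehead manifold.

An open 3-manifold $W$ contains only countably many PL knots up to ambient
isotopy, so it gives rise to only countably many sets $\mathcal P(W,\kappa)$.
This countable collection depends only on the homeomorphism type of $W$,
since homeomorphic 3-manifolds are PL homeomorphic. By Lemma 5.2 the
collection for $W[P]$ includes $P$. Therefore each homeomorphism type occurs
among the $W[P]$ for only countably many $P$. As there are uncountably many
infinite sets of odd primes, uncountably many types occur.
\end{proof}

\end{document}
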